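# Exact statistics of stochastic bursting in delay-coupled excitable networks with overlapping spikes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the leader–follower point process of stochastic bursting in networks where delayed spikes overlap. First we consider a bidirectional ring with incommensurate delays, in which two coincident kicks always excite a unit. We find the rate, the interspike interval distribution, the spectra and the cross-spectra in the whole range where the rate is finite. The interval distribution has infinitely many atoms, generated by the Euclidean algorithm applied to the delays. Then, for additive excitation probabilities, we find all spectra and cross-spectra of an arbitrary network with arbitrary delays. In this case the growth of fluctuations near the bursting threshold is determined by the number of rationally independent loop delays.

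> A noisy excitable unit fires at random, and delayed connections turn each spike into a burst of echoes. If the network has a single loop, the echoes follow one another in a chain. If it has two loops, an echo can traverse them in either order, and the two copies return at the same instant. Such collisions occur however short the spikes are. We show how to account for them exactly, and we find that they change both the intervals between spikes and the strength of the fluctuations.

## I. INTRODUCTION

Delayed interactions can impose temporal order on noise-induced events. For switchings in a bistable system this is described by a two-state theory [1]. For excitable systems, Zheng and Pikovsky introduced a point process in which spontaneous spikes (leaders) induce random numbers of followers, and called the resulting pattern stochastic bursting [2]. In Ref. [3] they derived the interspike interval (ISI) distribution, the correlations and the spectra for a unidirectional ring. There every unit has one input, so incoming spikes do not overlap. Networks with overlap, such as polychronous ones [4], were left open.

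The closest subsequent work is Ref. [5]. It represents a burst on a directed lattice and gives spectra for one unit with several feedbacks and for a star of three units. It assumes weak coupling, so that the excitation probabilities of overlapping spikes add.

Several tools come from other fields. Spectra of the form "transfer matrix, diagonal source, adjoint transfer matrix" are known for Hawkes processes [6] and for linearized binary neurons [7]. Compact directed percolation was introduced in Ref. [8], and its mean cluster size is known [9]. Its clusters are staircase polygons, whose generating functions and area moments are also known [10]. Directed percolation has been related to long delayed feedback [11] and to neuronal avalanches [12].

In this paper we go beyond Refs. [3,5] in two directions. After formulating the model, we solve a network with strongly nonadditive overlap, the bidirectional ring of coincidence detectors. Its ISI distribution is given by Eqs. (11)–(13) and its spectra by Eqs. (18)–(19). To our knowledge, no exact ISI distribution or nonadditive spectrum was previously available for bursting with overlap. We then solve the additive case on every network, Eq. (24), and classify its behavior near threshold, Eq. (26).

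## II. BASIC MODEL AND PROPERTIES OF ONE UNIT

We consider $n$ theta-neurons joined by finitely many directed links $e:i\to j$, with self-links and parallel links allowed:

$$
\dot\theta_j=a_j+\cos\theta_j+\sum_{e:\,i\to j}\epsilon_e\,[a_i+\cos\theta_i(t-\hat\tau_e)]+\sqrt{D_j}\,\xi_j(t). \tag{1}
$$

Here $a_j$ is slightly below one, and the $\xi_j$ are independent Gaussian white noises. As in Refs. [2,3,5], we assume that spikes are much shorter than the delays and the spontaneous intervals. A unit is then described by three ingredients:

- It emits leaders as a Poisson process with rate $\lambda_j$.
- Each incoming link has a fixed effective delay $\tau_e>0$, which includes the response time.
- If kicks arrive simultaneously along a set $\mathcal L$ of links, the unit emits one spike with probability $f_j(\mathcal L)$, and none otherwise.

We call $f_j$ the overlap rule, with $f_j(\emptyset)=0$ and $f_j(\{e\})=p_e$. The rates and probabilities can be obtained from the Fokker–Planck equation of one unit [2]. The reduction of Eq. (1) to this point process is our modelling assumption. The derivations below involve no further approximation.

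## III. NETWORK DYNAMICS AND THE POINT PROCESS MODEL

Take one leader at time zero. Let $X_j(t)=1$ if its burst has a spike in unit $j$ at time $t$, and $X_j(t)=0$ otherwise. The possible times are sums of delays, and every bounded interval contains finitely many of them. The burst is therefore constructed step by step, with an independent random decision for each unit and time.

Integer combinations of the delays form a countable set. With probability one, no two leaders are separated by an element of this set, so kicks from different bursts never coincide. Thus the bursts are independent and the spike trains form a Poisson cluster process [13,14].

Let $\mathbb E_l$ be the expectation for a burst led by unit $l$, and put $\langle\cdot\rangle=\sum_l\lambda_l\mathbb E_l[\cdot]$. If the burst size has a finite second moment, Campbell's theorem gives the rates and the correlation functions:

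$$
\mu_i=\Big\langle\sum_tX_i(t)\Big\rangle,\qquad
C_{ij}(s)=\sum_u c_{ij}(u)\,\delta(s-u),\qquad
c_{ij}(u)=\Big\langle\sum_tX_i(t)X_j(t+u)\Big\rangle. \tag{2}
$$

The spectra are

$$
S_{ij}(\omega)=\int C_{ij}(s)e^{-\mathrm i\omega s}ds=\langle\bar F_iF_j\rangle,\qquad F_j=\sum_tX_j(t)e^{-\mathrm i\omega t}. \tag{3}
$$

For pulses of a fixed shape, they are multiplied by the power spectrum of one pulse.

Let $g_i(T)$ be the probability that a typical spike of unit $i$ is not followed, within time $T$, by a spike of the same burst in the same unit:

$$
\mu_ig_i(T)=\Big\langle\sum_tX_i(t)\prod_{0<u\le T}[1-X_i(t+u)]\Big\rangle. \tag{4}
$$

The number of other bursts that visit unit $i$ in this window is an independent Poisson variable. Counting each of them by its last spike in the window, we find its mean to be $\mu_i\int_0^Tg_i(u)du$. The cumulative ISI distribution thus has the standard cluster form [13]

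$$
Q_i(T)=1-g_i(T)\exp\Big[-\mu_i\int_0^Tg_i(u)\,du\Big]. \tag{5}
$$

In a unidirectional ring $g_i$ has one step, at the round-trip time, and Eq. (5) is the result of Ref. [3]. Our task is to evaluate the burst averages in the presence of overlap.

## IV. BIDIRECTIONAL RING

Consider $n\ge1$ identical units with spontaneous rate $\lambda$. The links $i\to i+1$ have parameters $\tau_1,p_1$, and the links $i\to i-1$ have parameters $\tau_2,p_2$. For $n=1$ this is one unit with two feedbacks.

We assume that $\tau_1/\tau_2$ is irrational, that $0<p_1,p_2<1$, and that *two simultaneous kicks always produce a spike*. This rule idealizes a weakly noisy unit for which each kick is subthreshold but their sum is well above threshold. We write

$$
q_{1,2}=1-p_{1,2},\quad \Delta=1-p_1-p_2,\quad x=\frac{p_1}{q_2},\quad y=\frac{p_2}{q_1},\quad r=xy,\quad \tilde\tau=\tau_1+\tau_2. \tag{6}
$$

Note that $\Delta=q_1q_2(1-r)$.

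### A. Structure of a burst

As in Ref. [5], we label a possible spike by the site $(k,l)$, where $k$ and $l$ count the links of each type traversed since the leader. It occurs at time $k\tau_1+l\tau_2$, displaced by $k-l$ units around the ring. Different sites have different times. The burst is a set $B$ of sites, and the parents of $(k,l)$ are $(k-1,l)$ and $(k,l-1)$.

Suppose that in generation $m=k+l$ the burst occupies a segment $L_m\le l\le R_m$. In the next generation, the sites $L_m<l\le R_m$ receive two kicks and fire. The sites $l=L_m$ and $l=R_m+1$ receive one kick each. So the new generation is again a segment, and its ends move independently:

$$
L_{m+1}-L_m=\begin{cases}0&\text{with prob. }p_1,\\1&\text{with prob. }q_1,\end{cases}\qquad
R_{m+1}-R_m=\begin{cases}1&\text{with prob. }p_2,\\0&\text{with prob. }q_2.\end{cases} \tag{7}
$$

This is compact directed percolation [8,9]. The width $w=R_m-L_m+1$ rises by one with probability $p_1p_2$ and falls by one with probability $q_1q_2$. The burst ends at the first generation $N$ with zero width.

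The drift of the width is $-\Delta$. For $\Delta\le0$ the mean of $N$, and hence the spike rate, is infinite. From now on $\Delta>0$. Then $N$ has an exponential tail, and the size $|B|\le N^2$ has finite moments of all orders.

Let $\mathcal N_w$ be the mean number of generations of width $w$. There is exactly one transition $1\to0$, and the transitions $w\to w+1$ and $w+1\to w$ are equally numerous. Hence $q_1q_2\mathcal N_1=1$ and $p_1p_2\mathcal N_w=q_1q_2\mathcal N_{w+1}$, which gives

$$
\mathcal N_w=\frac{r^{w-1}}{q_1q_2},\qquad \mu=\lambda\sum_{w\ge1}w\,\mathcal N_w=\frac{\lambda q_1q_2}{\Delta^2}. \tag{8}
$$

By Eq. (7), $B$ is the region between two monotone lattice paths from the leader to the last spike. Each column of $B$ is therefore an interval whose ends are nondecreasing in $k$. This implies the *rectangle property*: if $B$ contains $\mathbf v$ and $\mathbf v+(a,-b)$ with $a,b\ge0$, it contains the whole rectangle with these opposite corners.

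Now tag a typical spike and move it to the origin. The burst then has the law

$$
\mathbb P^0(\cdot)=\frac1{\mathbb E|B|}\,\mathbb E\sum_{\mathbf v\in B}\mathbf 1\{B-\mathbf v\in\cdot\}.
$$

The generation of the tagged spike is the segment $-I\le l\le I'$ with probability

$$
\mathcal N_{I+I'+1}/\mathbb E|B|=(1-r)^2r^{I+I'}. \tag{9}
$$

Thus $I$ and $I'$ are independent geometric variables. By the Markov property, the later generations obey Eq. (7).

Put $\phi(\mathbf u)=\mathbb P^0(\mathbf u\in B)$. Exchanging the two spikes shows that $\phi(-\mathbf u)=\phi(\mathbf u)$. For $a\ge b\ge0$, the site $(a,-b)$ lies $m=a-b$ generations ahead. It belongs to $B$ exactly when the freely running walk $L$ satisfies $L_m\le-b$. Indeed, this inequality gives $L_j\le0\le R_j$ for all $j\le m$, so survival is automatic.

We have $L_m=-I+Z$, where $Z$ is binomial with parameters $m$ and $q_1$. The probability of $L_m\le -b$ is therefore $\mathbb E\,r^{b+Z}=r^b(p_1+q_1r)^{a-b}$. Since $p_1+q_1r=x$, we obtain

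$$
\phi(a,-b)=\phi(-a,b)=x^ay^b,\qquad a,b\ge0. \tag{10}
$$

The case $a<b$ follows by exchanging the two link types.

### B. Statistics of interspike intervals

First let $0<T<\tilde\tau$. A site with time lag in $(0,T]$ cannot have two positive coordinates. So the sites in this window that belong to the tagged unit form two families, with integers $a,b\ge0$:

$$
\begin{aligned}
U_+&=\{(a,-b):\ n\mid a+b,\ \ 0<a\tau_1-b\tau_2\le T\},\\
U_-&=\{(-a,b):\ n\mid a+b,\ \ 0<b\tau_2-a\tau_1\le T\}.
\end{aligned}
$$

Both are infinite because $\tau_1/\tau_2$ is irrational. Two members of one family cannot satisfy $a'>a$ and $b'<b$, since their lags would differ by at least $\tilde\tau$. Each family therefore has a member $\mathbf u_\pm$ for which $a$ and $b$ are both smallest. Denote these values by $a_\pm,b_\pm$, and set

$$
t_\pm=|a_\pm\tau_1-b_\pm\tau_2|,\qquad \phi_\pm=x^{a_\pm}y^{b_\pm}.
$$

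By the rectangle property, the tagged burst meets $U_\pm$ if and only if it contains $\mathbf u_\pm$. Moreover, any translate of $B$ that contains both $\mathbf u_+$ and $\mathbf u_-$ also contains the origin. The three-spike probability thus reduces to a two-spike one:

$$
\mathbb P^0(\mathbf u_+,\mathbf u_-\in B)=\phi(\mathbf u_+-\mathbf u_-)=\phi_+\phi_-.
$$

Inclusion–exclusion gives

$$
g(T)=(1-\phi_+)(1-\phi_-). \tag{11}
$$

As $T$ decreases, $\mathbf u_\pm$ stay fixed until $T$ passes the larger of $t_+$ and $t_-$. These lags are distinct by irrationality. Suppose $t_+>t_-$; the other case is symmetric.

If $\mathbf u=(a,-b)\in U_+$ has lag below $t_+$, then $\mathbf u_+-\mathbf u\in U_-$. Hence $a\ge a_++a_-$ and $b\ge b_++b_-$. Equality is attained by $\mathbf u_+-\mathbf u_-$, which is therefore the new minimal member. The update is

$$
(t_+,\phi_+)\ \longrightarrow\ (t_+-t_-,\ \phi_+\phi_-). \tag{12}
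$$

For the lags this is the subtractive Euclidean algorithm, familiar from the three-gap problem [15].

To integrate $g$, consider

$$
J(T)=(1-\phi_+)(1-\phi_-)\,T+\phi_+(1-\phi_-)\,t_++\phi_-(1-\phi_+)\,t_-.
$$

Between updates, $J'=g$. At $T=t_+$, the data before and after the update (12) give the same value, $(1-\phi_-)t_++\phi_-(1-\phi_+)t_-$. So $J$ is continuous. Updates accumulate only at zero, because each one enlarges a minimal member, and these are bounded for $T\ge T_0>0$. Finally, $0\le J(T)\le T$. Hence $J(T)=\int_0^Tg(u)du$, and Eq. (5) becomes

$$
\boxed{\,Q(T)=1-(1-\phi_+)(1-\phi_-)\,e^{-\mu J(T)}\,}. \tag{13}
$$

For $n=1$ this formula extends to all $T$. A burst that is silent for the time $\max(\tau_1,\tau_2)$ has ended. So for all $T\ge\max(\tau_1,\tau_2)$ the data are $(t_+,\phi_+)=(\tau_1,x)$ and $(t_-,\phi_-)=(\tau_2,y)$, and Eq. (12) generates the rest. The total output of a ring of any size has this same distribution, with $\mu$ replaced by $n\mu$.

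Every update produces an atom of the ISI distribution, so the single atom of the unidirectional ring is replaced by an infinite sequence. For example, if $n=1$ and $\tau_2/\tau_1$ is the golden mean, the atoms lie at $\tau_2,\ \tau_1,\ \tau_2-\tau_1,\ 2\tau_1-\tau_2,\dots$ The corresponding values of $\phi$ are $y,\ x,\ xy,\ x^2y,\dots$

It remains to treat one unit of a ring with $n\ge2$ at $T\ge\tilde\tau$. Here $g(T)$ reduces to a finite sum. Any $\mathbf u\in B$ with lag in $(0,T]$ is joined to the origin by a nearest-neighbor path in $B$ whose other sites also have lags in $(0,T]$:

- If both coordinates of $\mathbf u$ are positive, follow firing parents back to an axis. Then move along the axis, using the rectangle property.
- Otherwise, cross the rectangle from the origin to $\mathbf u$. Step backward in time whenever such a step remains and keeps the lag positive, and step forward otherwise. While backward steps remain, the lag is at most $\tilde\tau$. Afterwards it increases to its final value.

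Along this path $k-l$ changes by $\pm1$. So it suffices to exclude the finite set $\mathcal T$ of sites with lag in $(0,T]$ and $k-l\in\{0,\pm n\}$:

$$
g(T)=\sum_{V\subseteq\mathcal T}(-1)^{|V|}\,\mathbb P^0(V\subseteq B). \tag{14}
$$

In each term the tag can be moved to a site of $V\cup\{0\}$ in its earliest generation. The term is then found from Eq. (9) and finitely many steps of Eq. (7). All sufficiently large values of $I$, or of $I'$, act alike, so the result is a polynomial in $p_1,p_2,r$. Together with Eq. (5), this determines $Q$ for all $T$.

### C. Correlations and spectra

#### 1. Fourier transform of a burst

For $|z_1|=|z_2|=1$ define

$$
F=\sum_{(k,l)\in B}z_1^kz_2^l,\qquad
\mathcal S(z_1,z_2)=\lambda\,\mathbb E|F|^2=\mu\sum_{k,l}\phi(k,l)z_1^kz_2^l.
$$

The Fourier coefficients of $\mathcal S$ are the weights of all correlation peaks in Eq. (2). Let

$$
\zeta=z_2/z_1,\qquad \alpha=p_1z_1+q_1z_2,\qquad \beta=q_2z_1+p_2z_2,
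$$

and suppose first that $\zeta\ne1$. Generation $m$ contributes to $F$ the geometric sum

$$
F^{(m)}=\frac{A_m-A'_m}{1-\zeta},\qquad A_m=z_1^m\zeta^{L_m},\qquad A'_m=z_1^m\zeta^{R_m+1}.
$$

By Eq. (7), one step multiplies $A_m$ and $A'_m$ on average by $\alpha$ and $\beta$. At extinction, $A_N=A'_N$.

For a burst starting from one site, write $\mathbb EA_N=z_2\eta$. From a segment $0\le l<w$, extinction consists of $w$ independent first descents of the width by one, so $\mathbb EA_N=(z_2\eta)^w$. Conditioning on the first step gives

$$
\eta=(q_1+p_1z_1\eta)(q_2+p_2z_2\eta),\qquad |\eta|\le1. \tag{15}
$$

This is the usual quadratic equation for staircase polygons [10]. The product of its roots has modulus $1/r>1$, so $\eta$ is unique.

Starting from the same segment, telescoping gives $(1-\alpha)\,\mathbb E\sum_{m<N}A_m=1-(z_2\eta)^w$, and similarly for $A'_m$. The mean contribution of the segment and all its descendants is thus

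$$
\Phi_w=\frac1{1-\zeta}\left[\frac{1-(z_2\eta)^w}{1-\alpha}-\frac{\zeta^w-(z_2\eta)^w}{1-\beta}\right]. \tag{16}
$$

The segment alone contributes $\chi_w=(1-\zeta^w)/(1-\zeta)$. We now use the identity

$$
|F|^2=\sum_m\Big[2\,\mathrm{Re}\,\overline{F^{(m)}}\sum_{m'\ge m}F^{(m')}-|F^{(m)}|^2\Big].
$$

The Markov property, $|A_m|=1$ and Eq. (8) then give

$$
\mathcal S=\frac\lambda{q_1q_2}\sum_{w\ge1}r^{w-1}\left[2\,\mathrm{Re}\,\bar\chi_w\Phi_w-|\chi_w|^2\right]. \tag{17}
$$

All sums here are values of

$$
h(u)=\sum_{w\ge1}r^{w-1}\bar\chi_wu^w=\frac{u}{(1-ru)(1-r\bar\zeta u)}.
$$

Put $\gamma=h(1)/(1-\zeta)$. Then $h(\zeta)/(1-\zeta)=-\bar\gamma$, so $\sum_wr^{w-1}|\chi_w|^2=2\,\mathrm{Re}\,\gamma$. Equation (17) becomes

$$
\mathcal S=\frac{2\lambda}{q_1q_2}\,\mathrm{Re}\left[\frac{\gamma\,(1-\alpha\bar\beta)}{(1-\alpha)(1-\bar\beta)}+\frac{(\beta-\alpha)\,h(z_2\eta)}{(1-\zeta)(1-\alpha)(1-\beta)}\right].
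$$

Direct expansion shows that $1-\alpha\bar\beta=q_1q_2(1-\zeta)(1-r\bar\zeta)$ and $\beta-\alpha=\Delta z_1(1-\zeta)$. We arrive at

$$
\boxed{\,\mathcal S=2\lambda\,\mathrm{Re}\left\{\frac1{1-\alpha}\left[\frac1{(1-r)(1-\bar\beta)}+\frac{(1-r)\,z_1z_2\eta}{(1-\beta)(1-rz_1\eta)(1-rz_2\eta)}\right]\right\}}. \tag{18}
$$

By continuity, this also holds for $z_1=z_2\ne1$.

#### 2. Spectra of the units and of the total output

A displacement $(k,l)$ contributes to $S_{ij}$ when $k-l\equiv j-i\pmod n$. We select these displacements by a discrete Fourier sum with $\kappa_m=2\pi m/n$:

$$
S_{ij}(\omega)=\frac1n\sum_{m=0}^{n-1}e^{\mathrm i\kappa_m(j-i)}\,\mathcal S\big(e^{-\mathrm i(\omega\tau_1+\kappa_m)},\,e^{-\mathrm i(\omega\tau_2-\kappa_m)}\big). \tag{19}
$$

The total output has the spectrum $n\,\mathcal S(e^{-\mathrm i\omega\tau_1},e^{-\mathrm i\omega\tau_2})$. For $p_2\to0$ we have $r\to0$ and $\eta\to q_1/(1-p_1z_1)$. Equation (18) then reduces to $\lambda(1+p_1)/|1-p_1z_1|^2$, the unidirectional result [2,3].

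The point $z_1=z_2=1$ gives the Fano factor $\mathcal F$ of the total output, that is, the variance-to-mean ratio of the spike count in a long window. In one step, $w^2$ decreases on average by $2\Delta w-p_1p_2-q_1q_2$. Summing until extinction and using $\mathbb EN=w/\Delta$, we find

$$
\Phi_w=\frac1{2\Delta}\Big[w^2+\frac{1+r}{1-r}\,w\Big].
$$

Equation (17) with $\chi_w=w$ then yields

$$
\mathcal F=\frac{\mathcal S(1,1)}\mu=\frac{2(1+3r+r^2)}{\Delta(1-r)^2}-\frac{1+r}{1-r}. \tag{20}
$$

If $p_1$ and $p_2$ stay away from zero, $\mathcal F$ diverges as $\Delta^{-3}$. For a unidirectional ring it diverges only as $\Delta^{-1}$.

The solution is stable under small changes of the rule. Suppose that a double kick fails with probability $\varepsilon$. Adding these failures independently produces a subset of $B$, which differs from $B$ with conditional probability at most $\varepsilon|B|$. Hence $\mu$ and $\mu g(T)$ change by at most $\lambda\varepsilon\,\mathbb E|B|^2$, and $\mathcal S$ by at most $\lambda\varepsilon\,\mathbb E|B|^3$.

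## V. GENERAL NETWORK

We now allow any topology, any rates and any positive delays, commensurate or not. We take the additive rule of Ref. [5], $f_j(\mathcal L)=\sum_{e\in\mathcal L}p_e$, where the incoming probabilities of each unit sum to at most one. Define

$$
K_{ij}(\omega)=\sum_{e:\,i\to j}p_ee^{-\mathrm i\omega\tau_e},\qquad
G(\omega)=[\mathbb 1-K(\omega)]^{-1}=\sum_t\mathcal G(t)e^{-\mathrm i\omega t}. \tag{21}
$$

We assume that the spectral radius of $K(0)$ is below one. The coefficient $\mathcal G_{ij}(t)$ is the sum of $\prod p_e$ over all paths from $i$ to $j$ with total delay $t$.

### A. Correlations and spectra

Within a burst, write

$$
X_j(t)=\sum_{e:\,i\to j}p_eX_i(t-\tau_e)+\nu_j(t). \tag{22}
$$

At $t=0$, $\nu_j$ is the indicator of the leading unit. For $t>0$ it has zero mean given the past, by additivity. Iterating Eq. (22) gives

$$
X_j(t)=\sum_{k,t'}\nu_k(t')\,\mathcal G_{kj}(t-t').
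$$

In row-vector notation, therefore, $\mu=\lambda G(0)$. In particular, bursts are finite.

Values of $\nu$ at different times are orthogonal, because the later one has zero conditional mean. Values at the same time in different units are orthogonal, because the decisions are conditionally independent. Also $\mathbb E_l\nu_k(t)^2\le\mathbb E_lX_k(t)$, so $\sigma_k=\langle\sum_t\nu_k(t)^2\rangle$ is finite.

The Fourier transforms $\hat\nu_k$ thus converge in mean square, with $\langle\overline{\hat\nu_k}\hat\nu_{k'}\rangle=\sigma_k\delta_{kk'}$. Since $F=\hat\nu G$, the burst size has a finite second moment, and $S=G^\dagger\,\mathrm{diag}(\sigma)\,G$.

To find $\sigma$, we use $X_j^2=X_j$, as in the theory of binary neurons [7]. Squaring the expansion of $X_j(t)$, averaging and summing over $t$ gives

$$
\mu_j=\sum_k\sigma_kW_{kj},\qquad W_{kj}=\sum_t\mathcal G_{kj}(t)^2. \tag{23}
$$

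By Parseval's identity, $W_{kj}$ is the average of $|G_{kj}(\omega)|^2$ over all frequencies.

The matrix $W$ is always invertible. Its entry $W_{kj}$ is the total weight of ordered pairs of paths from $k$ to $j$ with equal delay. Cut each pair of nonempty paths where they first reach the same unit at the same positive time. This gives $W=\mathbb 1+MW$, where $M$ collects the weights of the initial pieces. Since $0\le M_{kj}\le W_{kj}<\infty$, we have $(\mathbb 1-M)W=\mathbb 1$. Consequently,

$$
\boxed{\,S_{ij}(\omega)=\sum_k\sigma_k\,\overline{G_{ki}(\omega)}\,G_{kj}(\omega),\qquad \sigma=\lambda\,G(0)\,W^{-1}\,}. \tag{24}
$$

The spectrum of the total output is $\sum_k\sigma_k|\sum_jG_{kj}|^2$.

For a unidirectional ring, the definition of $\sigma$ gives $\sigma_{i+1}=\lambda_{i+1}+p_i(1-p_i)\mu_i=\mu_{i+1}-p_i^2\mu_i$. With $\mathsf D=\mathrm{diag}(\mu)$, this reads $\mathrm{diag}(\sigma)=\mathsf D-K^\dagger\mathsf DK$. Hence $S=\mathsf DG+G^\dagger\mathsf D-\mathsf D$, which reproduces the spectra of Ref. [3] for nonidentical units.

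This last expression counts only ancestor–descendant pairs, and it is not exact in a branching network. With two feedbacks, for example, two followers of one spike produce a correlation peak at $\tau_1-\tau_2$ of weight at least $\mu p_1p_2$. Equation (24) includes all such pairs.

For one unit with two incommensurate feedbacks, the generating function of the Legendre polynomials gives

$$
W=\sum_{k,l\ge0}\binom{k+l}k^2p_1^{2k}p_2^{2l}=\big[(1-p_1^2-p_2^2)^2-4p_1^2p_2^2\big]^{-1/2}.
$$

The same sum is the variance of a planar autoregression [16]. The spectrum is

$$
S(\omega)=\frac\lambda{1-p_1-p_2}\;\frac{\sqrt{[1-(p_1+p_2)^2][1-(p_1-p_2)^2]}}{|1-p_1e^{-\mathrm i\omega\tau_1}-p_2e^{-\mathrm i\omega\tau_2}|^2}. \tag{25}
$$

### B. Fluctuations near the threshold

Let the network be strongly connected, with fixed rates that are not all zero. Put $p_e=(1-\Delta)\pi_e$, where the numbers $\pi_e>0$ sum to one over the inputs of each unit. We let $\Delta\to0$, and write $\asymp$ when the ratio of two quantities stays between positive constants.

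The matrix $K(0)/(1-\Delta)$ is irreducible and column-stochastic, so $G_{kj}(0)\asymp\mu_j\asymp\Delta^{-1}$. Attaching fixed paths at both ends shows that $W_{kj}\asymp W_{11}$ for all $k,j$. Since $\sigma_k\ge0$, Eqs. (23) and (24) give

$$
\mathcal F_j=\frac{S_{jj}(0)}{\mu_j}\asymp\frac1{\Delta^2W_{11}}.
$$

Let $d$ be the number of rationally independent loop delays. Choose an integer basis $\mathbf b=(b_1,\dots,b_d)$ of the additive group they generate. Walk backward from unit 1, choosing links with probabilities $\pi_e$, until the first return. The walk has $\ell$ steps and delay $\mathbf b\cdot\mathbf Y$, with $\mathbf Y\in\mathbb Z^d$.

Both $\ell$ and $\mathbf Y$ have exponential tails, and $\mathbb E\mathbf Y\ne0$ because delays are positive. Every loop can be inserted into a closed path through unit 1, so the possible values of $\mathbf Y$ generate $\mathbb Z^d$. Splitting closed paths at their returns and using Parseval's identity, we get

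$$
W_{11}=\int_{[-\pi,\pi]^d}\frac{d^d\vartheta}{(2\pi)^d}\,\frac1{|\Psi(\vartheta)|^2},\qquad
\Psi=1-\mathbb E\big[(1-\Delta)^\ell e^{-\mathrm i\vartheta\cdot\mathbf Y}\big].
$$

The real part of $\Psi$ is

$$
\mathbb E[1-(1-\Delta)^\ell]+\mathbb E[(1-\Delta)^\ell(1-\cos\vartheta\cdot\mathbf Y)]\asymp\Delta+|\vartheta|^2.
$$

For the lower bound it suffices to keep finitely many values of $\mathbf Y$ that generate $\mathbb Z^d$. The imaginary part is $\vartheta\cdot\mathbb E\mathbf Y+O(\Delta+|\vartheta|^2)$.

Thus $|\Psi|\asymp\Delta+|\vartheta_\perp|^2+|\vartheta_\parallel|$, where $\vartheta_\parallel$ is the component along $\mathbb E\mathbf Y$. Integrating over this component leaves

$$
W_{11}\asymp\int_{|\vartheta_\perp|<1}\frac{d^{d-1}\vartheta_\perp}{\Delta+|\vartheta_\perp|^2},
$$

which is read as $1/\Delta$ for $d=1$. Therefore

$$
\mathcal F_j\asymp
\begin{cases}
\Delta^{-1},&d=1,\\
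\Delta^{-3/2},&d=2,\\
\Delta^{-2}/|\ln\Delta|,&d=3,\\
\Delta^{-2},&d\ge4.
\end{cases} \tag{26}
$$

A finite network thus fluctuates like an extended medium of spatial dimension $d-1$. A similar dependence on dimension is known for occupation times of the voter model [17].

### C. Interspike intervals and other overlap rules

For a general network we have no closed form for $g_i$, but Eq. (4) is a series with a controlled error. Keeping only $t\le t_*$ gives a finite polynomial in the probabilities. The omitted terms are nonnegative and are bounded by the rate of spikes that occur later than $t_*$ after their leader. The error in $\mu_ig_i(T)$ is therefore at most

$$
\sum_{m>t_*/\max_e\tau_e}[\lambda K(0)^m]_i,
$$

which decays exponentially in $t_*$, uniformly in $T$.

Equation (24) also controls nonadditive rules. Suppose that

$$
\sum_{e\in\mathcal L}p_e^-\le f_j(\mathcal L)\le\sum_{e\in\mathcal L}p_e^+,
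$$

where both additive networks satisfy the assumptions of this section. Build the three bursts from the same uniform random numbers. Induction in time gives $X^-\le X\le X^+$, and hence $c_{ij}^-\le c_{ij}\le c_{ij}^+$. It follows that

$$
|S_{ij}(\omega)-S^-_{ij}(\omega)|\le S^+_{ij}(0)-S^-_{ij}(0)\qquad\text{for all }\omega. \tag{27}
$$

## VI. CONCLUSION

We have solved two models of stochastic bursting with overlapping spikes. In the bidirectional ring of coincidence detectors, a burst is bounded by two random walks. This leads to the product law (10), to an ISI distribution organized by the Euclidean algorithm, and to explicit spectra. With additive overlap, the spectra of any network follow from one $n\times n$ linear system. The Fano factor, which diverges with exponent one in a unidirectional ring, can diverge with exponent $3/2$ or $2$ under additive overlap and with exponent $3$ under coincidence detection.

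These results are exact for the point process. We have not derived that process rigorously from Eq. (1), nor compared it with simulations. It neglects fluctuations of the response time and the dependence of that time on the number of kicks.

For real pulses, the theory should apply as long as distinct spikes of a typical burst in one unit are separated by more than a pulse width. A finite width will cut off the sequence of ISI atoms and, close enough to threshold, the power laws. Describing this crossover, and finding a closed ISI distribution for general networks, remain open problems.
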